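\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rb}{\xrightarrow{\mathrm{rb}}}
\newcommand{\nrb}{\overset{\mathrm{rb}}{\nrightarrow}}
\newcommand{\md}{m^{(2)}}
\newcommand{\prb}[1]{p^{\mathrm{rb}}_{#1}}
\newcommand{\case}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{The anti-Ramsey threshold of graphs with $2$-density at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $G\rb H$ if no proper edge-colouring of $G$ avoids a rainbow copy of $H$. The threshold for $G(n,p)\rb H$ is known to be $O(n^{-1/\md(H)})$, where $\md(H)$ is the maximum $2$-density of $H$. Kohayakawa, Mota, Parczyk and Schnitzer proved a matching lower bound for complete graphs on at least five vertices, and Kuperwasser did so for all $H$ with $\md(H)\ge19$. We prove it for all $H$ with $\md(H)\ge3$, and in fact whenever $\md(H)>3-1/64$. This constant cannot be taken below $20/7$. We also show that the lower bound fails for only finitely many strictly $2$-balanced graphs with $\md(H)\ge2$. Here the constant $2$ is best possible.
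\end{abstract}

\maketitle

\section{Introduction}

Let $G(n,p)$ be the binomial random graph. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means that $f/g\to0$. A \emph{threshold} for an increasing graph property is a function $\hat p=\hat p(n)$ such that, with high probability, $G(n,p)$ lacks the property if $p\ll\hat p$ and has it if $\hat p\ll p$. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of a graph $G$.

Thresholds for Ramsey properties are usually governed by the \emph{maximum $2$-density}
\[
\md(H)=\max\left\{\frac{e(J)-1}{|J|-2}\colon J\subseteq H,\ |J|\ge3\right\}.
\]
The model result is due to R\"odl and Ruci\'nski~\cite{RR}: unless $H$ is a star forest, monochromatic copies of $H$ become unavoidable in $2$-colourings of the edges of $G(n,p)$ at $p=n^{-1/\md(H)}$. We call $H$ \emph{strictly $2$-balanced} if the maximum above is attained only by $J=H$.

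Our subject is the \emph{anti-Ramsey} property $G\rb H$, which says that each proper edge-colouring of $G$ contains a \emph{rainbow} copy of $H$, one whose edges all have different colours. Let $\prb H$ be its threshold. R\"odl and Tuza~\cite{RT} studied this property for cycles, and the following upper bound holds in general.

\begin{theorem}[Kohayakawa, Konstadinidis and Mota~\cite{KKM14}]\label{thm:upper}
For each graph $H$ there is $C>0$ such that $G(n,p)\rb H$ with high probability whenever $p\ge Cn^{-1/\md(H)}$.
\end{theorem}

Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} gave a matching lower bound for cycles of length at least $7$ and for complete graphs on at least $19$ vertices. The threshold $n^{-1/\md(H)}$ was then established for all cycles of length at least $5$ in~\cite{BCMP}, and for all $K_k$ with $k\ge5$ by Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS}. Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM} added a family of graphs whose minimum degree is close to twice their $2$-density. On the other hand, the threshold is smaller for $K_3$, for $C_4$~\cite{BCMP}, for $K_4$~\cite{KMPS}, and for infinite families with $2$-density $2$ obtained by gluing triangles to an edge of a sparser graph~\cite{KKM18,AMMMMM}. The strongest general lower bound that we know of is the following.

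\begin{theorem}[Kuperwasser~\cite{Kup}]\label{thm:kup}
If $\md(H)\ge19$, then there is $c>0$ such that $G(n,p)\nrb H$ with high probability whenever $p\le cn^{-1/\md(H)}$.
\end{theorem}

We bring the constant $19$ down to below $3$. For large strictly $2$-balanced graphs we bring it down to $2$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\md(H)>3-1/64$, or
\item $\md(H)\ge2$ and $H$ is strictly $2$-balanced with at least $200$ vertices.
\end{enumerate}
Then there is $c>0$ such that $G(n,p)\nrb H$ with high probability whenever $p\le cn^{-1/\md(H)}$. In particular, $\prb H=n^{-1/\md(H)}$.
\end{theorem}

Since $\md(K_k)=(k+1)/2$, part~(i) contains the result of~\cite{KMPS} for $k\ge5$. The next proposition shows that there is little room for improvement. Let $T_s$ be the graph obtained from a triangle by adding $s$ pairwise non-adjacent vertices, each joined to the whole triangle. Thus $T_1=K_4$.

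\begin{proposition}\label{prop:exceptions}
The graphs $T_s$ $(s\ge1)$ and $K_{2,s}$ $(s\ge2)$ are strictly $2$-balanced, with $\md(T_s)=3-1/(s+1)$ and $\md(K_{2,s})=2-1/s$. If $H=T_s$ with $s\le5$, or $H=K_{2,s}$ with $s\ge2$, then $\prb H\ll n^{-1/\md(H)}$. If $H=T_6$, for which $\md(H)=20/7$, then no constant $c$ as in Theorem~\ref{thm:main} exists.
\end{proposition}

So the bound $2$ in Theorem~\ref{thm:main}(ii) is optimal, and the optimal constant in part~(i) lies between $20/7$ and $3-1/64$. We expect it to be $20/7$, but we have not proved this. By part~(ii), the question concerns only finitely many graphs $H$.

\subsection{Reduction to a deterministic problem}

The \emph{maximum density} $m(G)$ of a graph $G$ is the largest value of $e(J)/|J|$ over its non-empty subgraphs $J$. We use the following form of the reduction developed in~\cite{NPSS}.

\begin{theorem}[{\cite[Theorem~1.6]{BHHLM}}]\label{thm:reduction}
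Let $H$ be strictly $2$-balanced, with $e(H)\ge5$ and $\md(H)>1$. Suppose that $G\nrb H$ for every graph $G$ with $m(G)\le\md(H)$. Then there is $c>0$ such that $G(n,p)\nrb H$ with high probability whenever $p\le cn^{-1/\md(H)}$.
\end{theorem}

A minimal subgraph of $H$ attaining $\md(H)$ is strictly $2$-balanced, and a colouring without rainbow copies of this subgraph has no rainbow copy of $H$. Hence Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:det}
Let $H$ be a strictly $2$-balanced graph satisfying \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:main}. Then $G\nrb H$ for every graph $G$ with $m(G)\le\md(H)$.
\end{lemma}

Our main tool is a colouring theorem that does not mention $H$.

\begin{theorem}\label{thm:integer}
Let $k\ge2$ be an integer. Every graph $G$ with $m(G)\le k$ has a proper edge-colouring in which every rainbow subgraph $X$ with $|X|\ge k$ satisfies
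\[
e(X)\le k|X|-\binom{k+1}2 .
\]
\end{theorem}

This bound is attained for all $k$ and all values of $|X|$. Indeed, start from one vertex, and in each round attach many new vertices to every set of at most $k$ existing vertices. The resulting graph has maximum density at most $k$. After enough rounds, any given $k$-degenerate graph can be embedded greedily as a rainbow subgraph, whatever the proper colouring.

We prove Theorem~\ref{thm:integer} in Section~\ref{sec:integer}. To pass to non-integer densities we remove a subgraph of bounded degree and colour it with few colours, an idea taken from Kuperwasser~\cite{Kup}. This settles Lemma~\ref{lem:det} except in some cases where $\md(H)$ is close to a small integer. For those we build up $G$ from copies of $H$ while tracking a potential, in the spirit of~\cite{NPSS,KMPS}. Sections~\ref{sec:three} and~\ref{sec:below} treat $\md(H)\ge3$ and $\md(H)<3$, respectively, and Section~\ref{sec:exceptions} proves Proposition~\ref{prop:exceptions}.

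We shall use two theorems of Vizing~\cite{Viz64,Viz65} on the chromatic index $\chi'$. The first says that $\chi'(J)\le\Delta(J)+1$ for every graph $J$. The second is the adjacency lemma: if $J$ has maximum degree $\Delta$, and $\chi'(J)>\Delta$ but $\chi'(J-e)\le\Delta$ for all edges $e$, then for each edge $uv$ the vertex $u$ has at least $\Delta-d(v)+1$ neighbours of degree $\Delta$ other than $v$.

\section{Proof of Theorem~\ref{thm:integer}}\label{sec:integer}

Fix $k\ge2$ and a graph $G$ with $m(G)\le k$. Put
\[
\beta(a)=\binom a2\ \text{ for }0\le a\le k+1,\qquad \beta(a)=ka-\binom{k+1}2\ \text{ for }a\ge k.
\]
The two formulas agree for $a\in\{k,k+1\}$.

We remove the vertices one at a time. When a vertex $w$ of degree $k+s$ is removed, we choose $s$ disjoint pairs of its neighbours and try to replace each path $xwy$ by an edge $xy$. This is the splitting-off operation familiar from connectivity and rigidity theory. If $xy$ is already present, we repeat a colour instead, and record that $xy$ is no longer available for colouring. The following definition describes the intermediate stages.

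\begin{definition}\label{def:system}
A \emph{system} is a simple graph $\Gamma$ with $V(\Gamma)\subseteq V(G)$, not necessarily a subgraph of $G$, in which each edge is declared \emph{open} or \emph{closed}, and each open edge $xy$ is assigned an $x$--$y$ path $P_{xy}$ in $G$. We require the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The paths are pairwise edge-disjoint. Each $P_{xy}$ either is a single edge, and then $xy$ is \emph{short}, or has two edges and its middle vertex lies outside $V(\Gamma)$, and then $xy$ is \emph{long}.
\item The multigraph obtained from $\Gamma$ by doubling the closed edges has an orientation with all out-degrees at most $k$.
\end{enumerate}
A \emph{pattern} for $\Gamma$ is a family of pairwise edge-disjoint matchings made of edges of the paths. A set $X\subseteq E(G)$ \emph{respects} the pattern if it contains at most one edge from each matching. The \emph{trace} $\Gamma_X$ is the spanning subgraph of $\Gamma$ formed by all closed edges and by the open edges $xy$ with $E(P_{xy})\subseteq X$.
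\end{definition}

By (S1), two long edges with a common end have different middle vertices.

\begin{lemma}\label{lem:system}
Every system $\Gamma$ has a pattern such that $e(\Gamma_X[A])\le\beta(|A|)$ for every $X$ respecting the pattern and every $A\subseteq V(\Gamma)$.
\end{lemma}

To deduce Theorem~\ref{thm:integer}, take $\Gamma=G$ with all edges open and short. Condition (S2) holds by Hakimi's theorem~\cite{Hak}, which says that a graph has an orientation with out-degrees at most $k$ if and only if its maximum density is at most $k$. Give each matching of the pattern a colour of its own, and give further distinct colours to the remaining edges. The edge set of a rainbow subgraph respects the pattern and is the edge set of its own trace, so the theorem follows.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
We use induction on $|\Gamma|$, the case $|\Gamma|\le k+1$ being trivial. In each case below we define a system $\Gamma'$ with $V(\Gamma')\subsetneq V(\Gamma)$, together with some new matchings. The paths of $\Gamma'$ and the new matchings will be pairwise edge-disjoint and made of edges of the paths of $\Gamma$. Each edge of $\Gamma$ with both ends in $V(\Gamma')$ will be kept, either unchanged or turned into a closed edge. Hence $\Gamma_X[V(\Gamma')]\subseteq\Gamma'_X$ for every $X$.

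Our pattern consists of the new matchings and the pattern for $\Gamma'$ given by induction. If it fails, we take a set $X$ that respects it and a minimal set $A$ with $e(\Gamma_X[A])>\beta(|A|)$. Then
\begin{equation}\label{eq:violator}
|A|\ge k+2,\qquad \delta(\Gamma_X[A])\ge k+1,\qquad A\not\subseteq V(\Gamma').
\end{equation}
These hold, respectively, because $\Gamma$ is simple, by minimality, and by induction. In each case we derive a contradiction. If $\Gamma$ has a vertex of degree at most $k$, then deleting it already contradicts~\eqref{eq:violator}. So we assume that $\delta(\Gamma)\ge k+1$.

Given an orientation as in (S2), call a closed edge \emph{one-way} if its two copies have the same direction. Choose the orientation with as few one-way edges as possible, and let $D$ be the digraph formed by the open and the one-way edges. No one-way edge lies on a directed cycle of $D$. Otherwise we could reverse the cycle, reversing one copy of each one-way edge on it, and this would preserve the out-degrees and reduce the number of one-way edges.

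Let $C$ be a strong component of $D$ that no arc of $D$ enters. Then no one-way edge has its head in $C$, so every closed edge at a vertex $x\in C$ has a copy directed out of $x$. For $x\in C$, let $I(x)$ and $O(x)$ be the sets of in-neighbours and out-neighbours of $x$ along open edges, and put $o(x)=|O(x)|$. Then $I(x)\subseteq C$, and
\begin{equation}\label{eq:closed}
\text{each $x\in C$ is incident with at most $k-o(x)$ closed edges.}
\end{equation}
For $w\in C$, let $Q(w)$ be the set of heads of the one-way edges at $w$, and write $q=|Q(w)|$ and $s=d_\Gamma(w)-k\ge1$. The arcs leaving $w$ reach at most $k-q$ vertices, among them every neighbour outside $I(w)$. Therefore
\begin{equation}\label{eq:excess}
|I(w)|\ge s+q .
\end{equation}
In particular $|C|>1$. Thus $C$ is strongly connected by open edges, and $o(x)\ge1$ for all $x\in C$.

A \emph{plan} at $w\in C$ consists of pairwise disjoint subsets of $N_\Gamma(w)$, namely an \emph{anchor} $Z$ of size $1$ or $2$ and $s+1-|Z|$ pairs $\{x_i,y_i\}$, such that
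\begin{itemize}
\item the edges from $w$ to $Z$ are open, and if $|Z|=2$ then at least one of them is long;
\item for each $i$ we have $x_i\in I(w)$ and $y_i\notin Q(w)$, and $x_iy_i$ is not a closed edge.
\end{itemize}

\begin{claim}\label{cl:plan}
If there is a plan at some $w\in C$, then the lemma holds for $\Gamma$.
\end{claim}

\begin{proof}
We start a matching $M_0$ by taking one edge from $P_{wz}$ for each $z\in Z$. If $Z=\{z,z'\}$ with $wz$ long, we take the edge of $P_{wz}$ at $z$ and the edge of $P_{wz'}$ at $w$, which are disjoint. To obtain $\Gamma'$, we delete $w$ and treat each pair $\{x,y\}=\{x_i,y_i\}$ by the appropriate rule below, where $x=x_i$.
\begin{enumerate}[label=(\arabic*)]
\item If $xy\notin E(\Gamma)$ and $wy$ is closed, add $xy$ as a closed edge.
\item If $xy\notin E(\Gamma)$ and $wx$ and $wy$ are both short, add $xy$ as an open edge with path $xwy$.
\item If $xy\notin E(\Gamma)$, $wy$ is open, and $wx$ or $wy$ is long, form a new matching from the edge of $P_{wx}$ at $x$ and the edge of $P_{wy}$ at $y$.
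\item If $xy$ is long, close it, and form a new matching from the edge of $P_{wx}$ at $x$ and the edge of $P_{xy}$ at $y$.
\item If $xy$ is short, close it, and add the edge $xy$ of $G$ to $M_0$.
\end{enumerate}
The two edges chosen in (3) or (4) are disjoint, by the remark after Definition~\ref{def:system}. The set $M_0$ is a matching, because the pairs are disjoint from each other and from $Z$.

Condition (S1) clearly holds for $\Gamma'$. For (S2), note that deleting $w$ removes the arc from $x$ to $w$, so we may direct one new copy of $xy$ out of $x$. Only rule (1) needs a second copy. In that case $wy$ is closed and $y\notin Q(w)$, so an arc from $y$ to $w$ has been removed as well, and we direct the second copy out of $y$.

Let $X$ and $A$ be as in~\eqref{eq:violator}, so that $w\in A$. Partition $N_\Gamma(w)$ into \emph{blocks}: the anchor, the pairs, and singletons. There are exactly $k$ blocks. For a block $B$, let $c(B)$ be the number of edges of $\Gamma_X$ from $w$ to $B\cap A$, reduced by one if $B$ is a pair $\{x,y\}\subseteq A$ with $xy\in E(\Gamma'_X)\setminus E(\Gamma_X)$. Then
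\[
e(\Gamma_X[A])\le e(\Gamma'_X[A\setminus\{w\}])+\sum_Bc(B).
\]

Suppose that a pair $\{x,y\}$ has $c(\{x,y\})=2$. Then $wx,wy\in E(\Gamma_X)$ and $xy\notin E(\Gamma'_X)\setminus E(\Gamma_X)$. This is impossible under rules (1) and (2), and under rule (3) because $X$ respects the new matching. Under rule (4), $X$ contains $P_{wx}$ and hence misses an edge of $P_{xy}$, so that $xy\in E(\Gamma'_X)\setminus E(\Gamma_X)$, which is again impossible. Thus rule (5) was applied and $xy\in X\cap M_0$.

Finally, $c(Z)$ is at most the number of edges of $X\cap M_0$ on the paths $P_{wz}$ with $z\in Z$. Altogether,
\[
\sum_Bc(B)\le k-1+|X\cap M_0|\le k .
\]
Hence $e(\Gamma_X[A])\le\beta(|A|-1)+k=\beta(|A|)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:regular}
If there is no plan at any vertex of $C$, then there is $h\ge1$ such that $o(x)=h$ for all $x\in C$, and the open edges meeting $C$ are all short and form a connected $2h$-regular graph with vertex set $C$.
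\end{claim}

\begin{proof}
For $w\in C$ put $\sigma(w)=\sum_{x\in I(w)}1/o(x)$. Then
\begin{equation}\label{eq:sigma}
\sum_{w\in C}\sigma(w)=\sum_{x\in C}\frac{|O(x)\cap C|}{o(x)}\le|C| .
\end{equation}
Call $w$ \emph{uniform} if $o(x)=|I(w)|$ for all $x\in I(w)$. A uniform vertex has $\sigma(w)=1$.

Let $w$ be any vertex of $C$ with $\sigma(w)\le1$, and list $I(w)$ as $u_1,\dots,u_t$ in non-decreasing order of $o$. Since $r/o(u_r)\le\sigma(w)\le1$, we have $o(u_r)\ge r$ for all $r$, and equality for some $r$ forces $w$ to be uniform. Put $x_i=u_{t-s+i}$ for $1\le i\le s$, and
\[
Y=N_\Gamma(w)\setminus\bigl(Q(w)\cup\{x_1,\dots,x_s\}\bigr).
\]
Then $|Y|=k-q$ and $O(w)\subseteq Y$. By~\eqref{eq:closed}, at least $o(x_i)-q$ vertices of $Y$ are not joined to $x_i$ by a closed edge. By~\eqref{eq:excess}, this number is at least $i$, and it is at least $i+1$ if $w$ is not uniform. In the latter case we can fix $z\in O(w)$ and choose $y_1,\dots,y_s$ in turn from $Y\setminus\{z\}$, obtaining a plan with anchor $\{z\}$.

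So every $w\in C$ with $\sigma(w)\le1$ is uniform. It follows from~\eqref{eq:sigma} that all vertices of $C$ are uniform and that $O(x)\subseteq C$ for all $x\in C$. Suppose that $o(w)>|I(w)|$ for some $w\in C$, and choose $y_1,\dots,y_s$ in turn from $Y$. As $s<o(w)$, some $z\in O(w)$ is unused, and again we have a plan. Hence $o(w)\le|I(w)|$ on $C$. The two sides have the same sum over $C$, so equality holds throughout. By uniformity and connectivity, $o(w)=|I(w)|$ takes a constant value $h$ on $C$.

It remains to exclude a long edge $zw$ with $w\in C$ and $z\in I(w)$. Given such an edge, pick $z'\in O(w)$, put $Z=\{z,z'\}$, and pick distinct $x_1,\dots,x_{s-1}\in I(w)\setminus\{z\}$. There are $k-q-1$ neighbours of $w$ outside $Q(w)\cup Z\cup\{x_1,\dots,x_{s-1}\}$. By~\eqref{eq:closed} and~\eqref{eq:excess}, each $x_i$ has at most $k-h\le k-q-s$ closed edges. So each $x_i$ has at least $s-1$ possible partners among these neighbours, and a greedy choice gives a plan.
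\end{proof}

By Claim~\ref{cl:plan}, we may assume that the conclusion of Claim~\ref{cl:regular} holds. Let $G_C\subseteq G$ be the $2h$-regular graph given there. We take $\Gamma'=\Gamma-C$, with one modification in the last case below. If $X$ and $A$ are as in~\eqref{eq:violator}, then $A$ meets $C$. By~\eqref{eq:closed}, the edges of $X$ in $G_C[A\cap C]$ form a graph of minimum degree at least $h+1$ on $A\cap C$.

\case{Case $h\ge2$.}
By Vizing's theorem, $G_C$ splits into at most $2h+1$ matchings, which we take as the new matchings. Then $X$ has at most $2h+1<\binom{h+2}2$ edges in $G_C$, a contradiction.

\case{Case $h=1$ and $|C|\ge4$.}
Here $G_C$ is a cycle, and $X$ must contain all of it. We prevent this by taking two disjoint edges of the cycle as a new matching.

\case{Case $h=1$ and $|C|=3$.}
Again $C\subseteq A$ and $E(G_C)\subseteq X$. Since $\delta(\Gamma)\ge k+1$, each vertex of $C$ has exactly $k-1$ closed edges, none of them one-way. So $3k$ edges of $\Gamma$ meet $C$, and $e(\Gamma_X[A])\le\beta(|A|-3)+3k$. The right-hand side equals $\beta(|A|)$ if $|A|\ge k+3$. Hence $|A|=k+2$, and $\Gamma_X[A]$ is complete. Fixing $w\in C$, we see that $A$ must be the set $A_0=\{w\}\cup N_\Gamma(w)$.

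If $\Gamma[A_0]$ is not complete, no new matching is needed. Otherwise (S2) shows that $\Gamma[A_0]$ has at least $(k+2)(k+1)-k(k+2)\ge4$ open edges, so one of them, say $xy$, avoids $C$. We close $xy$ in $\Gamma'$. This preserves (S2), since the arc from $x$ to $w$ has been removed. We form a new matching from an edge of $P_{xy}$ and an edge of $G_C$. Now $\Gamma_X[A_0]$ cannot be complete, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $\md(H)\ge3$}\label{sec:three}

The notation and the auxiliary results of this section are also used in the next one, so for now we only assume that $H$ is strictly $2$-balanced with $m:=\md(H)\ge2$. Put
\[
b=|H|-2,\qquad k=\lfloor m\rfloor,\qquad j=(m-k)b,\qquad \ell=b-j .
\]
Then $j\ge0$ and $\ell\ge1$ are integers, and
\begin{equation}\label{eq:eH}
e(H)=mb+1=kb+j+1=(k+1)b-\ell+1 .
\end{equation}
From $e(H)\le\binom{|H|}2$ we get $|H|\ge2m-1\ge k+1$.

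A \emph{pseudoforest} is a graph with at most one cycle in each component.

\begin{theorem}[Grout and Moore~\cite{GM}]\label{thm:GM}
Let $k$ and $d$ be positive integers. If $m(G)\le k+d/(k+d+1)$, then $G$ decomposes into $k+1$ pseudoforests, one of which has at most $d$ edges in each component.
\end{theorem}

\begin{corollary}\label{cor:fractional}
Let $k\ge2$ and $d\ge0$ be integers. If $m(G)\le k+d/(k+d+1)$, then $G$ has a proper edge-colouring in which every rainbow subgraph $X$ with $|X|\ge k$ has at most $k|X|-\binom{k+1}2+d$ edges.
\end{corollary}

\begin{proof}
For $d=0$ this is Theorem~\ref{thm:integer}. Otherwise, colour the special pseudoforest of Theorem~\ref{thm:GM} properly with $d$ colours. The union of the other $k$ pseudoforests has maximum density at most $k$, and we colour it with new colours according to Theorem~\ref{thm:integer}.
\end{proof}

\begin{lemma}\label{lem:generic}
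We have $G\nrb H$ for all $G$ with $m(G)\le m$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\ge3$, and $j=0$ or $\ell\ge k+1$;
\item some $H'\subseteq H$ with $|H'|\ge k+1$ has $e(H')>(k+1)|H'|-\binom{k+2}2$, as happens with $H'=H$ when $\ell<\binom k2$;
\item $k=2$, $j\ge2$ and $(j-1)(\ell-3)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $j/b\le j/(k+j+1)$, so Corollary~\ref{cor:fractional} applies with $d=j$. As $\binom{k+1}2\ge2k$, a rainbow subgraph on $b+2$ vertices has at most $kb+j<e(H)$ edges. In case (b), Theorem~\ref{thm:integer} with $k+1$ in place of $k$ gives a colouring with no rainbow $H'$. The statement about $H'=H$ follows from~\eqref{eq:eH}. In case (c) the hypothesis is equivalent to $j/b\le(j-1)/(j+2)$. So Corollary~\ref{cor:fractional} applies with $d=j-1$, and a rainbow subgraph on $b+2$ vertices has at most $2b+j<e(H)$ edges.
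\end{proof}

For $k\ge4$ we have $k<\binom k2$, so (a) and (b) cover every $H$. For $k=3$ they leave only the following case.

\begin{lemma}\label{lem:four}
Suppose that $k=\ell=3$ and $b\ge4$, and that $e(H')\le4|H'|-10$ for all $H'\subseteq H$ with $|H'|\ge4$. Then $G\nrb H$ for all $G$ with $m(G)\le m$.
\end{lemma}

We first study minimal counterexamples for general $H$. Suppose that $m(G)\le m$ and $G\rb H$, and that no proper subgraph of $G$ has the latter property. Write $V=V(G)$. For $S\subseteq V$ put
\[
f(S)=m|S|-e(G[S])\ge0,
\]
and let $R(S)$ be the graph formed by the edges of $G$ with an end outside $S$. The vertex set of a copy of $H$ has $f\le2m-1$.

Once $S$ is fixed, a copy $X$ of $H$ is called \emph{outer} if $V(X)\not\subseteq S$. For such a copy we write
\[
x(X)=|V(X)\setminus S|,\qquad y(X)=|V(X)\cap S|,\qquad r(X)=|E(X)\cap E(R(S))| .
\]
If $y(X)\le1$, then $r(X)=e(H)$.

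\begin{fact}\label{fact:minimal}
Let $S\subsetneq V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every proper edge-colouring of $R(S)$ there is an outer copy $X$ whose edges in $R(S)$ have distinct colours. In particular, $r(X)\le\chi'(R(S))$ for some outer copy $X$.
\item If $S$ spans an edge, then some outer copy $X$ has $y(X)\ge2$.
\item If $X$ is outer and $y(X)\ge2$, then $r(X)\ge m\,x(X)$, and hence $f(S\cup V(X))\le f(S)$. The first inequality is strict if $y(X)\ge3$.
\end{enumerate}
\end{fact}

\begin{proof}
By minimality, $G[S]$ has a proper colouring with no rainbow $H$. Combining it with the given colouring of $R(S)$, on disjoint sets of colours, yields (i). If (ii) fails, then each copy of $H$ lies in $G[S]$ or in $R(S)$. Both are proper subgraphs, so colouring them separately gives $G\nrb H$. For (iii), note that $X$ has at most $m(y(X)-2)+1$ edges inside $S$, and strictly fewer if $y(X)\ge3$, because $H$ is strictly $2$-balanced.
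\end{proof}

We also need an integer-valued potential. Put $\eta=k+1-m=\ell/b$ and
\[
F(S)=(k+1)|S|-e(G[S])=f(S)+\eta|S| .
\]
Call $S$ \emph{saturated} if $F(S')>F(S)$ for all $S'\supsetneq S$. The empty set is saturated. Given $S$, let $S^+$ be a largest set among the supersets of $S$ that minimise $F$. Then $S^+$ is saturated, $F(S^+)\le F(S)$ and $f(S^+)\le f(S)$.

If $S$ is saturated and $X$ is an outer copy, then its \emph{deficit} $D(X)=(k+1)x(X)-r(X)$ satisfies
\begin{equation}\label{eq:deficit}
D(X)\ge F(S\cup V(X))-F(S)\ge1 .
\end{equation}

\begin{fact}\label{fact:saturated}
There is a saturated set $S\subsetneq V$ such that, with $\lambda=|V\setminus S|$ and $\varphi=F(V)-F(S)\ge1$, one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $S=\emptyset$ and $\eta\lambda\le2k+1+\ell$.
\item $S$ spans an edge, $\eta\lambda\le2m-1+\varphi$, and $\varphi\le F(S\cup V(X))-F(S)\le D(X)$ for every outer copy $X$ with $y(X)\ge2$.
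\end{enumerate}
\end{fact}

\begin{proof}
Let $S_0$ be the vertex set of a copy of $H$. If $S_0^+=V$, then $\eta|V|\le F(V)\le F(S_0)\le2k+1+\ell$ by~\eqref{eq:eH}, and (I) holds. Otherwise, let $S$ be maximal among the saturated sets with $S_0\subseteq S\subsetneq V$ and $f(S)\le2m-1$. If $X$ is outer and $y(X)\ge2$, then Fact~\ref{fact:minimal}(iii) and maximality give $(S\cup V(X))^+=V$. Hence $F(V)\le F(S\cup V(X))$. Finally, $0\le f(V)=f(S)+\varphi-\eta\lambda$.
\end{proof}

\begin{fact}\label{fact:vizing}
Let $R$ be a graph with maximum degree at most $\Delta$ and $\chi'(R)>\Delta$. Then $R$ has at least three vertices of degree $\Delta$. If $\Delta=12$, then $e(R)\ge42$.
\end{fact}

\begin{proof}
Let $J\subseteq R$ be minimal with $\chi'(J)>\Delta$. By Vizing's theorem, $J$ has a vertex $u$ of degree $\Delta$. Suppose that $a$ of its neighbours have degree $\Delta$ in $J$. The adjacency lemma shows that $a\ge2$, and that every neighbour of $u$ has degree at least $\Delta+1-a$. For $\Delta=12$, the degree sum of $J$ is therefore at least $7\cdot12$ if $a\ge6$, and at least $13\cdot8$ if $a\le5$.
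\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Here $\eta=3/b$ and $e(H)=4b-2=4|H|-10$. Let $G$ be a minimal counterexample, take $S$ from Fact~\ref{fact:saturated}, and write $R=R(S)$. If (I) holds, then $\chi'(G)\le|V|\le10b/3<e(H)$, which is impossible. So (II) holds, and $\lambda\le(7+\varphi)b/3-2$.

Since $S$ is saturated, a vertex outside $S$ has at most three neighbours in $S$. Thus $\Delta(R)\le\lambda+2$. Let $U$ be the set of vertices of degree $\lambda+2$ in $R$. Each of them lies outside $S$, has three neighbours in $S$, and is adjacent to all other vertices outside $S$. Adding three such vertices to $S$ would not increase $F$, so $|U|\le2$. By Fact~\ref{fact:vizing},
\begin{equation}\label{eq:chi}
\chi'(R)\le\lambda+2\le(7+\varphi)b/3 .
\end{equation}

An outer copy with $y(X)\ge4$ would have $r(X)\ge4x(X)$ by the hypothesis on $H$, contrary to~\eqref{eq:deficit}. So every outer copy has $y(X)\le3$ and $r(X)\ge4b-5$. If some outer copy has $y(X)=3$, then $\varphi\le D(X)\le1$. Now~\eqref{eq:chi} gives $\chi'(R)\le8b/3<4b-5$, contradicting Fact~\ref{fact:minimal}(i).

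Hence all outer copies have $y(X)\le2$ and $r(X)\ge4b-3$. Those with $y(X)=2$ have $D(X)\le3$, and there is at least one of them, so $\varphi\le3$. By Fact~\ref{fact:minimal}(i) we have $\chi'(R)\ge4b-3$. This is compatible with~\eqref{eq:chi} only if $b=4$, $\varphi=3$ and $\lambda=11$. In that case $e(R)=4\lambda-\varphi=41$.

No outer copy with $y(X)=2$ meets $U$. Indeed, if $u\in U\cap V(X)$, then some edge from $u$ to $S$ is not in $X$, and so $\varphi\le F(S\cup V(X))-F(S)\le D(X)-1\le2$. Let $R'=R$ if $U=\emptyset$, and otherwise obtain $R'$ from $R$ by deleting one edge that contains all of $U$. Then $\Delta(R')\le12$, and $R'$ has a proper colouring with $12$ colours by Fact~\ref{fact:vizing}. Give the deleted edge, if any, a thirteenth colour. An outer copy with $y(X)=2$ has at least $13$ edges in $R'$, and every other outer copy has $14$ edges in $R$. This contradicts Fact~\ref{fact:minimal}(i).
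\end{proof}

Lemmas~\ref{lem:generic} and~\ref{lem:four} prove Lemma~\ref{lem:det}, and hence Theorem~\ref{thm:main}, for $\md(H)\ge3$.

\section{Proof of Theorem~\ref{thm:main} for $\md(H)<3$}\label{sec:below}

We keep the notation of Section~\ref{sec:three}, now with $k=2$, and prove two lemmas.

\begin{lemma}\label{lem:nearthree}
If $3-1/64<m<3$, then $G\nrb H$ for all $G$ with $m(G)\le m$.
\end{lemma}

\begin{lemma}\label{lem:neartwo}
If $k=2$, $j\le1$ and $b\ge78$, then $G\nrb H$ for all $G$ with $m(G)\le m$.
\end{lemma}

These complete the proof of Lemma~\ref{lem:det}. Under hypothesis (i), Lemma~\ref{lem:nearthree} applies. Under hypothesis (ii) we have $b\ge198$. If $j\le1$ we use Lemma~\ref{lem:neartwo}. If $\ell\le3$, then $\eta\le1/66$ and we use Lemma~\ref{lem:nearthree}. Otherwise $j-1$ and $\ell-3$ are positive integers with sum $b-4$, and Lemma~\ref{lem:generic}(c) applies.

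For Lemma~\ref{lem:nearthree} we use the lines of the Fano plane as sets of colours.

\begin{fact}\label{fact:fano}
Let $J$ be a bipartite graph in which one side $W$ consists of at most seven vertices, all of degree $3$. Then $J$ has a proper edge-colouring in which any two vertices of $W$ are incident with a common colour.
\end{fact}

\begin{proof}
By adding new vertices we may assume that $|W|=7$. If $\Delta(J)\le5$, then five colours suffice by K\H{o}nig's theorem, and any two triples of these colours intersect. So let $a\notin W$ have at least six neighbours, and \emph{mark} all edges at $a$.

We label $W$ as $\{w_i\colon i\in\mathbb Z_7\}$. If $a$ has seven neighbours, the labelling is arbitrary. Otherwise let $w_0$ be the vertex not adjacent to $a$. Each of the other six vertices misses one of the three neighbours of $w_0$. So some neighbour $a'$ of $w_0$ is missed by two of them, which we label $w_2$ and $w_3$. In this case we also mark $w_0a'$.

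The marked edge at $w_i$ receives colour $i+3$. Let $N_i$ be the set of the other two neighbours of $w_i$. We order $N_i$ as $(u_i,v_i)$ so that $v_i\ne u_{i+1}$ for all $i$. If all the sets $N_i$ are equal, we use the same order everywhere. If $N_i\ne N_{i+1}$, we choose $u_{i+1}\notin N_i$, and then choose $u_t\ne v_{t-1}$ for $t=i+2,\dots,i+7$ in turn. We give colour $i$ to $w_iu_i$ and colour $i+1$ to $w_iv_i$.

No unmarked edge meets $a$. If $w_0a'$ is marked, then its colour $3$ appears elsewhere only at $w_2$ and $w_3$, which are not adjacent to $a'$. Hence the colouring is proper. Any two of the sets $\{i,i+1,i+3\}\subseteq\mathbb Z_7$ intersect.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nearthree}]
Let $G$ be a minimal counterexample, take $S$ from Fact~\ref{fact:saturated}, and put $L=V\setminus S$. As $S$ is saturated, $e(G[S\cup T])-e(G[S])\le3|T|$ for all $T\subseteq L$. By Hall's theorem, we can orient $R(S)$ so that every edge leaves a vertex of $L$ and all out-degrees are at most $3$.

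Since $m(G)<3$, the graph $G$ is $5$-degenerate and hence $6$-colourable. So the vertices of out-degree $3$ can be partitioned into at most $(\lambda+36)/7$ independent sets of size at most $7$. For each of these sets, colour the edges leaving it as in Fact~\ref{fact:fano}, with a separate set of colours. Give distinct new colours to the remaining edges of $R(S)$.

Let $X$ be the outer copy given by Fact~\ref{fact:minimal}(i). At least $x(X)-D(X)$ vertices of $L$ have three outgoing edges in $X$, and no two of them lie in the same independent set. Therefore
\begin{equation}\label{eq:groups}
7\bigl(x(X)-D(X)\bigr)\le\lambda+36 .
\end{equation}
By Fact~\ref{fact:minimal}(iii), every outer copy $X'$ with $y(X')\ge2$ satisfies
\begin{equation}\label{eq:Deta}
D(X')\le\eta\,x(X')\le\eta b=\ell .
\end{equation}

\case{Case $y(X)\ge2$.}
Then (II) holds, so $\lambda\le(5+\varphi)/\eta\le6\varphi/\eta$. By~\eqref{eq:Deta},
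\[
x(X)-D(X)\ge D(X)(1/\eta-1)\ge\varphi(1/\eta-1).
\]
Substituting into~\eqref{eq:groups} gives $1/\eta\le7+36/\varphi\le43$.

\case{Case $y(X)\le1$.}
Then $x(X)-D(X)=e(H)-2x(X)\ge b-\ell-3$. We also have $\eta\lambda\le5+\ell$. This is part of (I), and under (II) it holds because $\varphi\le\ell$, by Fact~\ref{fact:minimal}(ii) and~\eqref{eq:Deta}. Substituting into~\eqref{eq:groups} and using $b=\ell/\eta$, we obtain
\[
\frac1\eta\le\frac{57+7\ell}{6\ell-5}\le64 .
\]

Both cases contradict $\eta<1/64$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neartwo}]
Here $2\le m\le2+1/b$. Let $G$ be a minimal counterexample. Put $S_0=\emptyset$, and let $S_1$ be the vertex set of a copy of $H$. As long as $S_i\ne V$, use Fact~\ref{fact:minimal}(ii) to choose a copy $X$ that is outer for $S_i$ and has $y(X)\ge2$, with $x(X)$ as small as possible, and put $S_{i+1}=S_i\cup V(X)$. Say that $S_z=V$. By Fact~\ref{fact:minimal}(iii), $f(S_i)\le2m-1$ for all $i$. Write $t_i=|S_i\setminus S_{i-1}|$ and $\lambda_i=|V\setminus S_{i-1}|$, so that $t_i=\lambda_i-\lambda_{i+1}$ and $\lambda_{z+1}=0$.

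We claim that $2t_i\le\lambda_i+5$ for $1\le i\le z$. For $i=1$ we have $2t_1-3\le e(H)\le\chi'(G)\le\lambda_1$. Let $i\ge2$. As $f\ge0$, a vertex outside $S_{i-1}$ has at most $f(S_{i-1})+m<6$ neighbours in $S_{i-1}$. Vizing's theorem therefore gives $\chi'(R(S_{i-1}))\le\lambda_i+5$. Every copy $X$ that is outer for $S_{i-1}$ has $r(X)\ge2t_i$. This follows from the choice of $S_i$ and Fact~\ref{fact:minimal}(iii) if $y(X)\ge2$, and from $t_i\le b$ otherwise. Now Fact~\ref{fact:minimal}(i) proves the claim.

The claim says that $\lambda_i\le2\lambda_{i+1}+5$. So the last four of the numbers $\lambda_1,\dots,\lambda_z$, as far as they exist, are at most $75$, $35$, $15$ and $5$. Since $\lambda_1\ge b+2>75$, we have $z\ge5$. For $z-3\le i\le z$ we have $t_i\le75<b$, so the copy added in step $i$ has at least three vertices in $S_{i-1}$. By Fact~\ref{fact:minimal}(iii), this step adds at least $2t_i+1$ edges. Consequently
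\[
f(V)\le f(S_{z-4})+(m-2)\lambda_{z-3}-4\le3+\frac2b+\frac{75}b-4<0,
\]
a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:exceptions}}\label{sec:exceptions}

We use the following result of Bollob\'as~\cite{Bol}. The threshold for $G(n,p)$ to contain a fixed graph $J$ is $n^{-1/m(J)}$. If moreover $m(J)$ is attained only by $J$ itself, then for each $c>0$ the probability of containing $J$ at $p=cn^{-1/m(J)}$ tends to a positive limit.

A subgraph of $T_s$ on $v\ge3$ vertices has at most $3v-6$ edges, and $T_s$ attains this bound. Hence $T_s$ is strictly $2$-balanced with $\md(T_s)=3-1/(s+1)$, and $m(T_s)=3-6/(s+3)$ is attained only by $T_s$.

We show that $T_{7s-3}\rb T_s$. The case $s=1$ is the example used for $K_4$ in~\cite{KMPS}. Consider a proper colouring of $T_{7s-3}$, and let $W$ be the set of the $7s-3$ vertices outside the central triangle. This triangle is rainbow. Each of its colours appears on at most one further edge, which must be incident with the opposite corner. So at least $7s-6$ vertices of $W$ see none of these colours. Each vertex of $W$ sees three colours, each of which appears on at most two further edges, so it shares a colour with at most six other vertices of $W$. We can therefore choose greedily $s$ of the $7s-6$ vertices so that no two share a colour. Together with the triangle they span a rainbow $T_s$.

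Now $m(T_{7s-3})=3-6/(7s)$. This is smaller than $\md(T_s)$ for $s\le5$, and equal to it for $s=6$. The statements about $T_s$ follow from the result of Bollob\'as.

For $K_{2,s}$ we argue as Ara\'ujo et al.~\cite{AMMMMM} do for books. A subgraph with $t\ge1$ vertices in the side of size $s$ and both other vertices has at most $2t$ edges, and the remaining subgraphs are forests. So $K_{2,s}$ is strictly $2$-balanced with $\md(K_{2,s})=2-1/s$. In a proper colouring of $K_{2,3s-2}$, each vertex of the large side shares a colour with at most two others. Hence some $s$ of these vertices pairwise share no colour, and $K_{2,3s-2}\rb K_{2,s}$. Since $m(K_{2,3s-2})=2-4/(3s)<2-1/s$, the proof is complete. \qed

\end{document}
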